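\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Fee}{\bm{\Phi}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ord}[2]{\lvert #1\rvert_{(#2)}}

\begin{document}

\title{Sorting the Samples: \\ Short Proofs of Signal Recovery for the Random Demodulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random demodulator of Tropp, Laska, Duarte, Romberg, and Baraniuk acquires a signal with $K$ significant tones and Nyquist rate $W$ from $R \ll W$ samples. Its inventors proved that $\ell_1$ minimization recovers a random sparse signal when $R \geq \C[K\log W + \log^3 W]$, and that it recovers all signals stably when $R \geq \C K \log^6 W$. This paper gives short proofs of both theorems from textbook inequalities. For stable recovery, we compare the $k$th largest sample with the $16k$th largest standard deviation of a sample, which takes only a union bound. For random signals, we replace the vector of phases by a random point on a sphere, which reduces the analysis of the dual certificate to a scalar estimate. The proofs lower the two rates to $\C K\log W$ and $\C K\log^4 W$. An optional refinement lowers the second to $\C K\log^2 W$, the rate conjectured in the original paper.
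\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{signal} with no frequencies above $W/2$ Hz is determined by $W$ samples per second. If it contains only $K \ll W$ tones, far fewer measurements should suffice, even when the tones lie at unknown frequencies. Compressive sampling confirms this for matrices with independent random entries, and the proof is easy. The matrices that analog hardware can realize contain much less randomness, and their analysis has been correspondingly harder.

\subsection{The Random Demodulator}

Tropp et al.~\cite{TLDRB} studied a device that flips the polarity of its input at random, $W$ times per second, and integrates the result over $R$ consecutive intervals. They proved two main theorems. The first says that $\ell_1$ minimization exactly recovers a random $K$-tone signal. The second says that a single draw of the device allows stable recovery of every signal from noisy samples.

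Both proofs rest on substantial outside results. The first uses moment bounds for Rademacher chaos and two theorems on norms of random submatrices. The second passes through the restricted isometry property (RIP), using a chaining lemma of Rudelson and Vershynin~\cite{RV} and a concentration inequality in Banach spaces.

\subsection{Results}

We prove both theorems, at lower sampling rates, without any of these tools. The theorem on general signals needs only the inequalities of Hoeffding and Paley--Zygmund. The theorem on random signals needs only the Golden--Thompson inequality. No result of~\cite{TLDRB} is used.

The arguments also address two questions raised in~\cite[Sec.~VII]{TLDRB}. The additive startup cost $\log^3 W$ for random signals is unnecessary. With an extra page of work, which borrows a descent argument from~\cite{BIK}, the conjectured rate $\C K\log^2 W$ suffices for general signals.

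\subsection{Outline}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:theory} states the theorems. Section~\ref{sec:discussion} explains the ideas and their limits, and Section~\ref{sec:related} covers earlier work. Appendix~\ref{app:matrix} collects preliminaries. Appendices~\ref{app:random} and~\ref{app:stable}, which are independent of each other, prove the two main theorems. Appendix~\ref{app:sharp} contains the refinement and is not needed for either.

\section{The Sampling Model} \label{sec:model}

\subsection{The Demodulator in Matrix Form}

Throughout, $W \geq 2$, $K \geq 1$, and $R$ divides $W$, as in the theorems of~\cite{TLDRB}. Let $\bm F$ be the $W \times W$ unitary discrete Fourier transform matrix, with its columns in any order. Split $\{1,\dots,W\}$ into consecutive blocks $J_1,\dots,J_R$ of length $W/R$, and let $\varepsilon_1,\dots,\varepsilon_W$ be independent uniform signs. The $R \times W$ \emph{random demodulator matrix} $\Fee$ is defined by
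\begin{equation} \label{eqn:demod}
(\Fee\bm x)_r = \sum\nolimits_{j \in J_r} \varepsilon_j (\bm F\bm x)_j
\qquad\text{for } \bm x \in \mathbb{C}^W .
\end{equation}
This is the matrix $\bm{HDF}$ of~\cite{TLDRB}. Its rows are independent but not identically distributed.

\subsection{Signals and Recovery Algorithm}

A signal is described by its \emph{amplitude vector} $\bm s \in \mathbb{C}^W$. We observe $\bm y = \Fee\bm s + \bm\nu$, where the noise obeys $\norm{\bm\nu}_2 \leq \eta$, and we estimate $\bm s$ by a solution $\widehat{\bm s}$ of
\begin{equation} \label{eqn:l1}
\min \norm{\bm v}_1 \quad\text{subject to}\quad \norm{\Fee\bm v - \bm y}_2 \leq \eta .
\end{equation}
In \emph{Model (A)} of~\cite{TLDRB}, the support $\Omega$ of $\bm s$ is a uniformly random set of $K$ frequencies. The nonzero entries have arbitrary magnitudes, and their phases are independent and uniform on the unit circle. The signal is independent of $\Fee$.

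\section{Theoretical Recovery Results} \label{sec:theory}

The letters $\C$ and $\mathrm{c}$ stand for positive universal constants, not always the same ones. Logarithms are natural.

\subsection{Recovery of Random Signals}

\begin{thm}[Recovery of Random Signals] \label{thm:random}
Assume that
$$
R \geq \C K \log W .
$$
Let $\bm s$ follow Model (A), and let $\bm y = \Fee\bm s$. With probability at least $1 - W^{-1}$, the vector $\bm s$ is the unique solution of~\eqref{eqn:l1} with $\eta = 0$.
\end{thm}

This contains~\cite[Thm.~1]{TLDRB}, which assumes $R \geq \C[K\log W + \log^3 W]$. The proof, in Appendix~\ref{app:random}, works for each fixed support and bounds the failure probability by $4W\e^{-\mathrm{c}R/K}$.

\subsection{Uniformity and Stability}

Write $\bm s_K$ for the vector that keeps $K$ largest entries of $\bm s$ and is zero elsewhere. It is a best $K$-sparse approximation in the $\ell_1$ norm.

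\begin{thm}[Recovery of General Signals] \label{thm:stable}
Assume that
$$
R \geq \C K \log^4 W .
$$
With probability at least $1 - W^{-1}$, the matrix $\Fee$ has the following property. For all $\bm s \in \mathbb{C}^W$, all $\eta \geq 0$, and all $\bm\nu$ with $\norm{\bm\nu}_2 \leq \eta$, each solution $\widehat{\bm s}$ of~\eqref{eqn:l1} with $\bm y = \Fee\bm s + \bm\nu$ satisfies
\begin{equation} \label{eqn:error}
\norm{\widehat{\bm s} - \bm s}_2 \leq 48\,\eta + \frac{1}{\sqrt K}\norm{\bm s - \bm s_K}_1 .
\end{equation}
\end{thm}

This contains~\cite[Thm.~2]{TLDRB}, which assumes $R \geq \C K\log^6 W$ and bounds the error by $\C\max\{\eta, K^{-1/2}\norm{\bm s - \bm s_K}_1\}$. The proof is in Appendix~\ref{app:stable}. Appendix~\ref{app:sharp} sharpens its two lemmas to remove two more logarithms.

\begin{thm}[The Conjectured Rate] \label{thm:sharp}
Theorem~\ref{thm:stable} holds under the weaker assumption $R \geq \C K\log^2 W$, with another universal constant in place of $48$.
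\end{thm}

\subsection{Extension to Other Orthobases}

The proofs use only that $\bm F$ is unitary and that its entries have modulus $W^{-1/2}$. The three theorems therefore hold for every such matrix, including normalized Hadamard matrices.

\section{Discussion} \label{sec:discussion}

\subsection{Why Sorting Helps}

For a matrix with independent entries, one controls $\norm{\Fee\bm x}_2$ for a fixed $\bm x$ and takes a union bound over a net. For the demodulator, the energy of a $K$-sparse signal may sit in about $R/K$ rows. The resulting failure probability, roughly $\e^{-R/K}$, cannot pay for $\binom{W}{K}$ supports.

We apply the net argument to each order statistic of $\Fee\bm x$ instead. The $k$th largest sample is at least half the $16k$th largest standard deviation, except with probability $\e^{-k/2}$, however the energy is distributed. This pays for a net of $\e^{\mathrm{c}k}$ points. Order statistics are Lipschitz in the maximum norm, and in that norm a net of this size approximates the samples of every vector in the unit $\ell_1$ ball to within $(kR)^{-1/2}$, up to logarithms. The squared errors form a harmonic series, so adding them costs one more logarithm.

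\subsection{Why a Sphere Helps}

For random signals, one must bound the inner product of the phase vector with $\bm G^{-1}\bm b$. Here $\bm G$ is the Gram matrix of the active columns, and $\bm b$ lists their correlations with an inactive column. The difficulty is that $\bm G$ and $\bm b$ are dependent, and the usual remedy is a tail bound for $\norm{\bm b}_2$. A random point on a sphere cannot distinguish two vectors of equal length. After substituting such a point for the phases, we can replace $\bm G^{-1}\bm b$ by a multiple of $\bm b$. What remains is a sum of independent scalars.

\subsection{Limitations}

We prove only a lower bound for $\norm{\Fee\bm x}_2$, since the convex program needs nothing else. The two-sided RIP, which is an intermediate step in~\cite{TLDRB}, is not reproved here, and neither is the remark there on greedy algorithms, which depends on it. We have not optimized the constants, and we do not claim that the rate in Theorem~\ref{thm:sharp} is necessary.

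\section{Related Work} \label{sec:related}

\subsection{Restricted Isometries for the Demodulator}

The best earlier rate that we know for stable recovery is $\C K\log^2 K\log^2 W$. It appears in Zhang et al.~\cite{ZGSL}; see also the work of Eftekhari et al.\ on block diagonal matrices~\cite{EYRW}. This line of work rests on the bound of Krahmer, Mendelson, and Rauhut for suprema of chaos processes~\cite{KMR}, which is proved by generic chaining. Like the original proof, it also requires covering estimates, an entropy integral, and a theorem that converts the RIP into an error bound~\cite{CRT}. Of these probabilistic tools, Appendix~\ref{app:stable} keeps a single covering estimate, Maurey's~\cite{Pis}, and proves it.

\subsection{Elementary Arguments for Subsampled Fourier Matrices}

The closest precedents for Appendix~\ref{app:stable} are the proofs of Bourgain~\cite{Bou} and of Haviv and Regev~\cite{HR}, which concern randomly selected rows of a bounded unitary matrix. They too use Maurey's method at many accuracies and balance the size of each net against a Chernoff bound. A single-scale form of this balance occurs in the margin bound of Schapire et al.~\cite{SFBL}. Haviv and Regev assemble approximants from different nets into a decomposition of the squared samples by amplitude, and they track the coordinates where it fails. Indexing the scales by rank makes such a construction unnecessary. Each rank uses one approximant, and approximants from different nets are never compared.

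Burstein, Iosevich, and Krause~\cite{BIK} recently improved the sample count for subsampled Fourier matrices by charging all scales to one entropy potential. Lemma~\ref{lem:descent}, which is used only for Theorem~\ref{thm:sharp}, is a version of their idea.

\subsection{Small-Ball Methods}

It is well known that a one-sided estimate suffices for $\ell_1$ recovery~\cite{KT}, \cite[Ch.~4]{FR}. Mendelson's small-ball method~\cite{Men,LM} derives such estimates from the Paley--Zygmund inequality, and Lemma~\ref{lem:uniform} follows its pattern. The usual form of the method has one threshold for all rows, whereas the rows of the demodulator can see very different shares of a signal's energy. Mendelson, Rauhut, and Ward~\cite{MRW} combine small-ball estimates with chaining to treat convolutions sampled at random locations.

\subsection{Random Phases}

The certificate in Appendix~\ref{app:random} is the standard one~\cite{Fuc,Tro}. Cand\`es and Romberg~\cite{CR} analyzed it for subsampled orthogonal matrices and random signs by means of Talagrand's concentration inequality. Lemma~\ref{lem:gram} uses the method of Ahlswede and Winter~\cite{AW}, with a compensating term as in Oliveira~\cite{Oli}. Comparing signs with Gaussian variables through Jensen's inequality is classical~\cite[Ch.~4]{LT}, and so is averaging an exponential moment over an auxiliary Gaussian vector~\cite{HKZ}. We combine these two devices, using a sphere because our exponential moment is controlled only on a bounded set.

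\appendices

\section{The Random Demodulator Matrix} \label{app:matrix}

\subsection{Notation}

The matrix $\Fee$ has entries $\varphi_{r\omega}$ and columns $\bm\varphi_\omega = \Fee\mathbf{e}_\omega$, and $\Fee_\Omega$ consists of the columns indexed by $\Omega$. Vectors in $\mathbb{C}^\Omega$ are extended by zero when needed. A star denotes the conjugate transpose, and $\preceq$ is the semidefinite order.

\subsection{Background}

Theorems~\ref{thm:random} and~\ref{thm:stable} rely on three textbook facts; see~\cite{Hoe}, \cite[Lem.~7.16]{FR}, and~\cite[Ch.~IX]{Bha}.

\begin{prop}[Hoeffding] \label{prop:hoeffding}
Let $X_j$ be independent real random variables, with $X_j$ confined to an interval of length $L_j$. For $t > 0$,
$$
\Prob{\sum\nolimits_j (X_j - \E X_j) \geq t} \leq \exp\Bigl(-2t^2 \big/ \sum\nolimits_j L_j^2\Bigr).
$$
\end{prop}

Treating real and imaginary parts separately, we see that independent complex variables with $\abs{X_j} \leq c_j$ satisfy
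\begin{equation} \label{eqn:hoeffding}
\Prob{\Bigl|\sum\nolimits_j (X_j - \E X_j)\Bigr| > t\,\Bigl(\sum\nolimits_j c_j^2\Bigr)^{1/2}} \leq 4\e^{-t^2/4}.
\end{equation}
For $t = 5\sqrt{\log W}$, the right side is at most $4W^{-6}$.

\begin{prop}[Paley--Zygmund] \label{prop:pz}
If $X \geq 0$ and $0 < \E X^2 < \infty$, then $\Prob{X \geq \frac14\E X} \geq \frac{9}{16}(\E X)^2/\E X^2$.
\end{prop}

\begin{prop}[Golden--Thompson] \label{prop:gt}
Hermitian matrices satisfy $\tr \e^{\bm A + \bm B} \leq \tr(\e^{\bm A}\e^{\bm B})$.
\end{prop}

\subsection{Moments of a Sample}

Let $\bm\sigma(\bm x) \in \mathbb{R}^R$ list the standard deviations of the samples of $\bm x$:
$$
\sigma_r(\bm x)^2 = \E\abs{(\Fee\bm x)_r}^2 = \sum\nolimits_{j \in J_r} \abs{(\bm F\bm x)_j}^2 .
$$
Each $\sigma_r$ is a seminorm. Since $\bm F$ is unitary with entries of modulus $W^{-1/2}$,
\begin{equation} \label{eqn:sigma}
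\norm{\bm\sigma(\bm x)}_2 = \norm{\bm x}_2
\qquad\text{and}\qquad
\norm{\bm\sigma(\bm x)}_\infty \leq \sqrt{W/R}\,\norm{\bm F\bm x}_\infty \leq \norm{\bm x}_1/\sqrt R .
\end{equation}
The first relation says that $\E\Fee^*\Fee = \Id$. We also need Khintchine's bound: for each integer $k \geq 1$,
\begin{equation} \label{eqn:moments}
\E\abs{(\Fee\bm x)_r(\Fee\bm v)_r}^k \leq (2k-1)!!\;\sigma_r(\bm x)^k\sigma_r(\bm v)^k .
\end{equation}
By Cauchy--Schwarz, it suffices to check the case $\bm v = \bm x$. Each mixed moment of the $\varepsilon_j$ lies between zero and the same moment of independent standard normal variables $g_j$. Expanding the power therefore gives $\E\abs{\sum_j\varepsilon_j a_j}^{2k} \leq \E(\sum_j g_j\abs{a_j})^{2k} = (2k-1)!!\,\norm{\bm a}_2^{2k}$ for every complex vector $\bm a$.

\section{Recovery for the Random Phase Model} \label{app:random}

Fix the support $\Omega$, and let $\bm\theta \in \mathbb{C}^\Omega$ be the vector of random phases. Put $\bm G = \Fee_\Omega^*\Fee_\Omega$. We prove three short lemmas and then deduce Theorem~\ref{thm:random}.

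\subsection{The Gram Matrix}

\begin{lemma} \label{lem:gram}
We have $\Prob{\lambda_{\min}(\bm G) \leq 1/4} \leq K\e^{-R/(24K)}$.
\end{lemma}

\begin{IEEEproof}
Let $\bm z_r^*$ be the $r$th row of $\Fee_\Omega$. Put $\bm Z_r = \bm z_r\bm z_r^*$ and $\bm\Sigma_r = \E\bm Z_r$, so that $\sum_r\bm Z_r = \bm G$ and $\sum_r\bm\Sigma_r = \Id$. For $\bm v \in \mathbb{C}^\Omega$, relations~\eqref{eqn:sigma} and~\eqref{eqn:moments} give
$$
\bm v^*\bm\Sigma_r\bm v = \sigma_r(\bm v)^2 \leq \frac KR\norm{\bm v}_2^2
\qquad\text{and}\qquad
\bm v^*(\E\bm Z_r^2)\bm v = \sum_{\omega\in\Omega}\E\abs{\varphi_{r\omega}(\Fee\bm v)_r}^2 \leq \frac{3K}{R}\,\bm v^*\bm\Sigma_r\bm v .
$$
Set $t = R/(6K)$ and $\bm Y_r = t(\frac12\bm\Sigma_r - \bm Z_r)$. Then $\bm Y_r \preceq \Id$ and
$$
\E\bm Y_r^2 = t^2\bigl(\E\bm Z_r^2 - \tfrac34\bm\Sigma_r^2\bigr) \preceq \tfrac t2\bm\Sigma_r = -\E\bm Y_r .
$$
Since $\e^y \leq 1 + y + y^2$ for $y \leq 1$, we get $\E\e^{\bm Y_r} \preceq \Id$. Proposition~\ref{prop:gt} and independence let us remove the summands one at a time:
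$$
\E\tr\e^{t(\Id/2 - \bm G)} = \E\tr\e^{\bm Y_1 + \dots + \bm Y_R} \leq \E\tr\e^{\bm Y_1 + \dots + \bm Y_{R-1}} \leq \dots \leq K .
$$
If $\lambda_{\min}(\bm G) \leq 1/4$, the first trace is at least $\e^{t/4}$. Apply Markov's inequality.
\end{IEEEproof}

\subsection{A Single Correlation}

\begin{lemma} \label{lem:mgf}
Fix $\alpha \notin \Omega$, and put $\bm b = \Fee_\Omega^*\bm\varphi_\alpha$. Each fixed $\bm v \in \mathbb{C}^\Omega$ with $\norm{\bm v}_1 \leq R/4$ satisfies
$$
\E\exp(\real\bm b^*\bm v) \leq \exp(8\norm{\bm v}_2^2/R).
$$
\end{lemma}

\begin{IEEEproof}
The exponent is the sum of the independent variables $X_r = \real[\varphi_{r\alpha}^*(\Fee\bm v)_r]$, and its mean is $\real v_\alpha = 0$. Put $\tau_r = 2\sigma_r(\bm v)/\sqrt R$, which is at most $1/2$ by~\eqref{eqn:sigma}. Since $(2k-1)!! \leq 2^k k!$, the bound~\eqref{eqn:moments} gives $\E\abs{X_r}^k \leq k!\,\tau_r^k$. Hence
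$$
\E\e^{X_r} \leq 1 + \E X_r + \sum\nolimits_{k \geq 2}\tau_r^k \leq \exp(\E X_r + 2\tau_r^2).
$$
Multiply over $r$, and note that $\sum_r\tau_r^2 = 4\norm{\bm v}_2^2/R$.
\end{IEEEproof}

\subsection{From Phases to a Sphere}

Let $\bm u$ be independent of everything else and uniform on the centered Euclidean sphere in $\mathbb{C}^\Omega$ whose radius $\rho$ makes $\E\abs{u_\omega} = 1$. A standard complex Gaussian vector $\bm g$ has independent length and direction, so
$$
\rho = \frac{\E\norm{\bm g}_2}{\E\abs{g_\omega}} \leq \frac{\sqrt K}{\sqrt\pi/2} \leq 2\sqrt K .
$$
In particular, $\norm{\bm u}_1 \leq 2K$.

\begin{lemma} \label{lem:sphere}
If $\bm a, \bm a' \in \mathbb{C}^\Omega$ are fixed and $\norm{\bm a}_2 \leq \norm{\bm a'}_2$, then $\E\exp(\real\bm a^*\bm\theta) \leq \E\exp(\real(\bm a')^*\bm u)$.
\end{lemma}

\begin{IEEEproof}
The vector with entries $\abs{u_\omega}\theta_\omega$ is distributed as $\bm u$, and its conditional mean given $\bm\theta$ is $\bm\theta$. By Jensen's inequality and rotation invariance,
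$$
\E\exp(\real\bm a^*\bm\theta) \leq \E\exp(\real\bm a^*\bm u) = \E\cosh(\norm{\bm a}_2\real u_\omega)
$$
for any $\omega \in \Omega$. The right side increases with $\norm{\bm a}_2$.
\end{IEEEproof}

\subsection{Recovery of Random Signals}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:random}]
On the event $\mathcal E = \{\lambda_{\min}(\bm G) > 1/4\}$, define $\bm q = \Fee^*\Fee_\Omega\bm G^{-1}\bm\theta$. This vector equals $\bm\theta$ on $\Omega$. Recovery succeeds if $\abs{q_\alpha} < 1$ for all $\alpha \notin \Omega$. Indeed, a nonzero $\bm h \in \ker\Fee$ is orthogonal to $\bm q$, and it has a nonzero entry outside $\Omega$ because $\bm G$ is invertible. Thus
$$
\norm{\bm s + \bm h}_1 > \real\bm q^*(\bm s + \bm h) = \norm{\bm s}_1 .
$$

Fix $\alpha \notin \Omega$, and let $\bm b$ be as in Lemma~\ref{lem:mgf}. On $\mathcal E$ we have $q_\alpha = (\bm G^{-1}\bm b)^*\bm\theta$ and $\norm{\bm G^{-1}\bm b}_2 \leq \norm{4\bm b}_2$. Put $t = R/(2048K)$, so that $\norm{4t\bm u}_1 \leq R/4$. Apply Lemma~\ref{lem:sphere} with $\Fee$ fixed, and then Lemma~\ref{lem:mgf} with $\bm u$ fixed:
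$$
\E\bigl[\mathbf{1}_{\mathcal E}\exp(t\real q_\alpha)\bigr]
\leq \E\exp\bigl(\real\bm b^*(4t\bm u)\bigr)
\leq \exp(512\,t^2K/R) = \e^{t/4}.
$$
By Markov's inequality, $\Prob{\mathcal E \text{ and } \real q_\alpha \geq 1/2} \leq \e^{-t/4}$. If $\abs{q_\alpha} \geq 1$, then one of $\pm q_\alpha, \pm\iu q_\alpha$ has real part at least $1/2$, and these four variables have the same distribution given $\Fee$. With Lemma~\ref{lem:gram}, the total failure probability is at most
$$
K\e^{-R/(24K)} + 4(W-K)\e^{-t/4} \leq 4W\e^{-R/(8192K)} .
$$
This is at most $W^{-1}$ when $R \geq \C K\log W$. The bound holds for each $\Omega$, so it holds for a random one.
\end{IEEEproof}

\section{Stable Recovery} \label{app:stable}

For $\bm y \in \mathbb{C}^R$, let $\ord{\bm y}{k}$ be the $k$th largest of the numbers $\abs{y_r}$, with $\ord{\bm y}{k} = 0$ for $k > R$. If every entry of $\bm y$ moves by at most $\delta$, then $\ord{\bm y}{k}$ moves by at most $\delta$.

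\subsection{Order Statistics of a Fixed Signal}

\begin{lemma} \label{lem:fixed}
For each $\bm z \in \mathbb{C}^W$ and each integer $k \geq 1$,
$$
\Prob{\ord{\bm\sigma(\bm z)}{16k} > 2\ord{\Fee\bm z}{k}} \leq \e^{-k/2}.
$$
\end{lemma}

\begin{IEEEproof}
We may assume $16k \leq R$. By~\eqref{eqn:moments}, $\E\abs{(\Fee\bm z)_r}^4 \leq 3\sigma_r(\bm z)^4$, so Proposition~\ref{prop:pz} gives
\begin{equation} \label{eqn:smallball}
\Prob{\abs{(\Fee\bm z)_r} \geq \tfrac12\sigma_r(\bm z)} \geq \tfrac{3}{16}.
\end{equation}
(This is trivial when $\sigma_r(\bm z) = 0$.) Consider these independent events for the $16k$ rows with the largest $\sigma_r(\bm z)$. On average, at least $3k$ of them occur. By Proposition~\ref{prop:hoeffding}, at least $k$ occur, except with probability $\exp(-2(2k)^2/(16k)) = \e^{-k/2}$. In that case, $k$ samples have modulus at least $\frac12\ord{\bm\sigma(\bm z)}{16k}$.
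\end{IEEEproof}

\subsection{Maurey's Approximation}

Let $\mathcal A$ consist of the $4W$ vectors $\pm2\mathbf{e}_\omega$ and $\pm2\iu\mathbf{e}_\omega$. Its convex hull contains the unit $\ell_1$ ball of $\mathbb{C}^W$. Let $\mathcal N_m$ be the set of averages of $m$ elements of $\mathcal A$, with repetition allowed. Then $\abs{\mathcal N_m} \leq (4W)^m \leq W^{3m}$.

\begin{lemma} \label{lem:maurey}
Let $\bm B$ be a matrix with $W$ columns, at most $2W$ rows, and entries of modulus at most $\beta$. If $\norm{\bm x}_1 \leq 1$ and $m \geq 1$, then some $\bm z \in \mathcal N_m$ satisfies
$$
\norm{\bm B(\bm x - \bm z)}_\infty \leq 10\beta\sqrt{(\log W)/m}.
$$
\end{lemma}

\begin{IEEEproof}
Let $\bm z$ be the average of $m$ independent draws from a distribution on $\mathcal A$ with mean $\bm x$. Each entry of $\bm B\bm z$ is a sum of $m$ independent terms of modulus at most $2\beta/m$. By~\eqref{eqn:hoeffding}, the stated bound fails with probability at most $2W\cdot4W^{-6} < 1$.
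\end{IEEEproof}

\subsection{A Lower Bound for the Demodulator}

\begin{thm}[Lower Bound] \label{thm:lower}
With probability at least $1 - W^{-1}$, every $\bm x \in \mathbb{C}^W$ satisfies
$$
\norm{\bm x}_2 \leq 12\norm{\Fee\bm x}_2 + \frac{\C\log^2 W}{\sqrt R}\norm{\bm x}_1 .
$$
\end{thm}

\begin{IEEEproof}
Put $\beta = 5\sqrt{(\log W)/R}$ and $\ell = \lceil 12\log W\rceil$. Each entry of $\Fee$ is a sum of $W/R$ independent centered terms of modulus $W^{-1/2}$. By~\eqref{eqn:hoeffding}, all entries have modulus at most $\beta$, except with probability $4W^{-4}$. By Lemma~\ref{lem:fixed},
\begin{equation} \label{eqn:net}
\ord{\bm\sigma(\bm z)}{16m\ell} \leq 2\ord{\Fee\bm z}{m\ell}
\qquad\text{for all $m \geq 1$ and all $\bm z \in \mathcal N_m$,}
\end{equation}
except with probability $\sum_{m \geq 1}W^{3m}\e^{-m\ell/2} \leq (W^3-1)^{-1}$. These two probabilities total at most $W^{-1}$. Fix a matrix $\Fee$ with both properties. The rest of the proof is deterministic.

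By homogeneity, we may assume $\norm{\bm x}_1 = 1$. Given $m$, apply Lemma~\ref{lem:maurey} to the matrix obtained by stacking $\Fee$ and $\sqrt{W/R}\,\bm F$, whose entries are bounded by $\beta$. In view of~\eqref{eqn:sigma}, we obtain $\bm z \in \mathcal N_m$ for which $\norm{\Fee\bm x - \Fee\bm z}_\infty$ and $\norm{\bm\sigma(\bm x) - \bm\sigma(\bm z)}_\infty$ are both at most $50(\log W)/\sqrt{mR}$. So~\eqref{eqn:net} passes from $\bm z$ to $\bm x$:
\begin{equation} \label{eqn:compare}
\ord{\bm\sigma(\bm x)}{16m\ell} \leq 2\ord{\Fee\bm x}{m\ell} + \frac{150\log W}{\sqrt{mR}} .
\end{equation}

It remains to square and sum. Cut the sorted entries of $\bm\sigma(\bm x)$ into runs of length $16\ell$, and those of $\Fee\bm x$ into runs of length $\ell$. Monotonicity and~\eqref{eqn:sigma} give
\begin{equation} \label{eqn:runs}
\norm{\bm x}_2^2 \leq \frac{16\ell}{R} + 16\ell\sum_{m=1}^R\ord{\bm\sigma(\bm x)}{16m\ell}^2
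\qquad\text{and}\qquad
\ell\sum_{m=1}^R\ord{\Fee\bm x}{m\ell}^2 \leq \norm{\Fee\bm x}_2^2 .
\end{equation}
Combining these with~\eqref{eqn:compare}, we conclude that
$$
\norm{\bm x}_2^2 \leq 128\norm{\Fee\bm x}_2^2 + \frac{16\ell}{R} + \frac{\C\ell\log^2 W}{R}\sum_{m=1}^R\frac1m
\leq 128\norm{\Fee\bm x}_2^2 + \frac{\C\log^4 W}{R}.
$$
Take square roots.
\end{IEEEproof}

\subsection{Signal Recovery from the Lower Bound} \label{app:recover}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:stable}]
Under the assumption on $R$, Theorem~\ref{thm:lower} shows that, with probability at least $1 - W^{-1}$ and with $L = 12$,
\begin{equation} \label{eqn:width}
\norm{\bm x}_2 \leq L\norm{\Fee\bm x}_2 + \frac{\norm{\bm x}_1}{4\sqrt K}
\qquad\text{for all } \bm x \in \mathbb{C}^W .
\end{equation}
Put $\bm h = \widehat{\bm s} - \bm s$, and let $\Omega$ index the $K$ entries kept in $\bm s_K$. Since $\bm s$ is feasible for~\eqref{eqn:l1}, we have $\norm{\Fee\bm h}_2 \leq 2\eta$ and
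$$
\norm{\bm s}_1 \geq \norm{\bm s + \bm h}_1 \geq \norm{\bm s_\Omega}_1 - \norm{\bm h_\Omega}_1 + \norm{\bm h_{\Omega^c}}_1 - \norm{\bm s_{\Omega^c}}_1 .
$$
Therefore $\norm{\bm h}_1 \leq 2\norm{\bm h_\Omega}_1 + 2\norm{\bm s_{\Omega^c}}_1 \leq 2\sqrt K\norm{\bm h}_2 + 2\norm{\bm s - \bm s_K}_1$. Substitute into~\eqref{eqn:width} with $\bm x = \bm h$, and rearrange to get
$$
\norm{\bm h}_2 \leq 4L\eta + K^{-1/2}\norm{\bm s - \bm s_K}_1 .
$$
This is~\eqref{eqn:error}.
\end{IEEEproof}

\section{The Conjectured Rate} \label{app:sharp}

The two main theorems are now proved. This appendix obtains Theorem~\ref{thm:sharp} by strengthening Lemmas~\ref{lem:fixed} and~\ref{lem:maurey}.

\subsection{Background}

We need one more standard fact.

\begin{prop} \label{prop:empirical}
Let $S$ be a fixed set of $n$ rows, let $f : \mathbb{C} \to [0,t]$ be $1$-Lipschitz, and put
$$
Q = \sup_{\norm{\bm x}_1 \leq 1}\frac1n\sum_{r \in S}\bigl[\E f((\Fee\bm x)_r) - f((\Fee\bm x)_r)\bigr].
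$$
Let $\xi_r$ be independent uniform signs, independent of $\Fee$. For $\delta > 0$,
$$
\Prob{Q > \E Q + \delta t} \leq \e^{-2\delta^2 n}
\qquad\text{and}\qquad
\E Q \leq \frac{4\sqrt2}{n}\,\E\max_\omega\Bigl|\sum_{r \in S}\xi_r\varphi_{r\omega}\Bigr| .
$$
\end{prop}

The first bound is the bounded differences inequality~\cite{McD}, since changing one row changes $Q$ by at most $t/n$. For the second, symmetrize at the cost of a factor of $2$~\cite[Ch.~6]{LT}, and apply the vector contraction inequality~\cite{Mau}. The latter states that, for bounded $T \subset \mathbb{C}^n$ and further independent signs $\xi_r'$,
$$
\E\sup_{\bm y \in T}\sum\nolimits_r\xi_r f(y_r) \leq \sqrt2\,\E\sup_{\bm y \in T}\sum\nolimits_r(\xi_r\real y_r + \xi_r'\imag y_r).
$$
The right side is at most $2\sqrt2\,\E\sup_{\bm y \in T}\abs{\sum_r\xi_r y_r}$, and on the $\ell_1$ ball this supremum is attained at a standard basis vector.

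Given the $\xi_r$, each sum $\sum_{r \in S}\xi_r\varphi_{r\omega}$ has $nW/R$ independent centered terms of modulus $W^{-1/2}$. Taking a union bound over $\omega$ in~\eqref{eqn:hoeffding} and integrating the tail, we find
\begin{equation} \label{eqn:EQ}
\E Q \leq \C\sqrt{(\log W)/(nR)} .
\end{equation}

\subsection{Order Statistics Near a Fixed Signal}

The next lemma spares us from approximating $\Fee\bm x$, and hence from bounding the largest entry of $\Fee$.

\begin{lemma} \label{lem:uniform}
Fix $\bm z \in \mathbb{C}^W$ and an integer $k \geq 1$. Except with probability $\e^{-k/8}$, every $\bm x$ with $\norm{\bm x}_1 \leq 1$ satisfies
$$
\ord{\bm\sigma(\bm x)}{16k} \leq \C\left[\ord{\Fee\bm x}{k} + \norm{\bm\sigma(\bm x - \bm z)}_\infty + \sqrt{\frac{\log W}{kR}}\,\right].
$$
\end{lemma}

\begin{IEEEproof}
Put $n = 16k$ and $t = \frac12\ord{\bm\sigma(\bm z)}{n}$. Since $\ord{\bm\sigma(\bm x)}{n} \leq 2t + \norm{\bm\sigma(\bm x - \bm z)}_\infty$, it suffices to bound $t$. We may assume $t > 0$, so $n \leq R$. Let $S$ index the $n$ largest entries of $\bm\sigma(\bm z)$, and let $f(y) = \min\{\abs y, t\}$. For $r \in S$, inequality~\eqref{eqn:smallball} gives
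$$
\E f((\Fee\bm x)_r) \geq \E f((\Fee\bm z)_r) - \sigma_r(\bm x - \bm z) \geq \frac{3t}{16} - \norm{\bm\sigma(\bm x - \bm z)}_\infty .
$$
On the other hand, fewer than $k$ samples have modulus above $\ord{\Fee\bm x}{k}$, so
$$
\frac1n\sum_{r \in S}f((\Fee\bm x)_r) \leq \frac{t}{16} + \ord{\Fee\bm x}{k}.
$$
By Proposition~\ref{prop:empirical}, $Q \leq \E Q + t/16$, except with probability $\e^{-n/128} = \e^{-k/8}$. On this event, the last two displays yield
$$
t/16 \leq \ord{\Fee\bm x}{k} + \norm{\bm\sigma(\bm x - \bm z)}_\infty + \E Q
$$
throughout the unit $\ell_1$ ball. Now use~\eqref{eqn:EQ}.
\end{IEEEproof}

\subsection{Approximation by Descent}

In the spirit of~\cite{BIK}, we bound the sum of the squared approximation errors with a single potential.

\begin{lemma} \label{lem:descent}
There are nonrandom sets $\mathcal M_m \subset \mathbb{C}^W$ with $\abs{\mathcal M_m} \leq W^{6m}$ such that each $\bm x$ with $\norm{\bm x}_1 \leq 1$ admits points $\bm z_m \in \mathcal M_m$ for which
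$$
\sum_{m=1}^R\norm{\bm\sigma(\bm x - \bm z_m)}_\infty^2 \leq \frac{\C\log W}{R}.
$$
\end{lemma}

\begin{IEEEproof}
View $\mathbb{C}^W$ as a real space with inner product $\langle\bm v,\bm w\rangle = \real\bm v^*\bm w$, and define
$$
\Psi(\bm w) = \log\sum\nolimits_{\bm a \in \mathcal A}\e^{\langle\bm w,\bm a\rangle}.
$$
Give $\bm a \in \mathcal A$ probability proportional to $\e^{\langle\bm w,\bm a\rangle}$. Then $\nabla\Psi(\bm w)$ is the mean of $\bm a$, and the second derivative of $\Psi$ in a direction $\bm b$ is the variance of $\langle\bm b,\bm a\rangle$, which is at most $4\norm{\bm b}_\infty^2$. Let $\mathcal B$ consist of the columns of $\sqrt W\bm F^*$ multiplied by $\pm1$ and $\pm\iu$. These $4W$ vectors have $\norm{\bm b}_\infty = 1$.

Start with $\bm w_1 = \bm 0$. At step $m$, set
$$
\bm z_m = \nabla\Psi(\bm w_m), \qquad
d_m = \max_{\bm b \in \mathcal B}\langle\bm b,\bm x - \bm z_m\rangle, \qquad
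t_m = \frac{\lfloor Wd_m\rfloor}{W}, \qquad
\bm w_{m+1} = \bm w_m + \frac{t_m}{4}\bm b_m,
$$
where $\bm b_m$ attains the maximum. Since $0 \leq d_m \leq \norm{\bm x - \bm z_m}_1 \leq 3$, the pair $(t_m,\bm b_m)$ has at most $4W(3W+1) \leq W^6$ possible values. The earlier pairs determine $\bm z_m$. Thus $\bm z_m$ lies in a set $\mathcal M_m$ of at most $W^{6m}$ points that does not depend on $\bm x$.

The potential $P(\bm w) = \Psi(\bm w) - \langle\bm w,\bm x\rangle$ is nonnegative, because $\bm x$ is in the convex hull of $\mathcal A$. It starts at $\log(4W)$, and Taylor's theorem gives
$$
P(\bm w_{m+1}) - P(\bm w_m) \leq -\frac{t_md_m}{4} + \frac{t_m^2}{8} \leq -\frac{t_m^2}{8}.
$$
Hence $\sum_m t_m^2 \leq 8\log(4W)$, and $\sum_{m \leq R}d_m^2 \leq 16\log(4W) + 2R/W^2$. Finally, $d_m \geq \sqrt{W/2}\,\norm{\bm F(\bm x - \bm z_m)}_\infty$, so~\eqref{eqn:sigma} gives $\norm{\bm\sigma(\bm x - \bm z_m)}_\infty^2 \leq 2d_m^2/R$.
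\end{IEEEproof}

\subsection{Signal Recovery at the Conjectured Rate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Put $\ell = \lceil 64\log W\rceil$. Apply Lemma~\ref{lem:uniform} with $k = m\ell$ to every $\bm z \in \mathcal M_m$, for $1 \leq m \leq R$. The total failure probability is at most $\sum_{m \geq 1}W^{6m}W^{-8m} \leq W^{-1}$. On the remaining event, let $\norm{\bm x}_1 = 1$, and take the points $\bm z_m$ from Lemma~\ref{lem:descent}. The relations~\eqref{eqn:runs} hold for any positive integer $\ell$, so
$$
\norm{\bm x}_2^2 \leq \frac{16\ell}{R} + \C\ell\sum_{m=1}^R\left[\ord{\Fee\bm x}{m\ell}^2 + \norm{\bm\sigma(\bm x - \bm z_m)}_\infty^2 + \frac{\log W}{m\ell R}\right]
\leq \C\norm{\Fee\bm x}_2^2 + \frac{\C\log^2 W}{R}.
$$
When $R \geq \C K\log^2 W$, this gives~\eqref{eqn:width} with a universal constant $L$. The argument of Appendix~\ref{app:recover} finishes the proof.
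\end{IEEEproof}

\end{document}
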